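\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\LL{\mathcal L}
\def\VV{\mathcal V}
\def\one{\mathbf 1}

\begin{document}

\begin{center}
{\Large The Tammes Problem Near an Infinite Family\\ of Sharp Configurations on the Sphere}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Tammes problem asks for $M$ points on the sphere $S^{n-1}\subset\RR^n$ whose smallest pairwise angle is as large as possible. We solve it for a new infinite family of pairs $(n,M)$ with $M>2n$. Let $q$ be a prime power, $n=q(q^2-q+1)$, and $N=(q+1)(q^3+1)$. We show that the optimal angle equals $\arccos(1/q^2)$ whenever $N-cq\leq M\leq N$, where $c>0$ is an absolute constant. Thus the isotropic subspace code, which settles the case $M=N$, stays optimal when any $cq$ or fewer of its points are deleted. We also prove that every optimal configuration in this range has only two inner products outside a small exceptional subset.
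\end{abstract}

\section{Introduction and setting of the problem}

Let $S^{n-1}$ be the unit sphere in $\RR^n$. For $M\geq 2$, put
\begin{equation}\label{tau}
\tau(n,M):=\min_{\substack{X\subset S^{n-1}\\ |X|=M}}\ \max_{\substack{x,y\in X\\ x\neq y}} x\cdot y .
\end{equation}

\begin{problem}[Tammes]\label{P}
Find $\tau(n,M)$ and configurations attaining the minimum in \eqref{tau}.
\end{problem}

Such configurations are called \emph{optimal spherical codes}. The value of $\tau(n,M)$ is classical for $n=2$ and for $M\leq 2n$. In particular, $\tau(n,M)=0$ for $n+2\leq M\leq 2n$, see Rankin \cite{Ran}.

Few values are known when $n\geq3$ and $M>2n$. On $S^2$, the problem is solved for $M\leq 14$ and $M=24$ (see \cite{MT} and its references). The linear programming method \cite{DGS,Lev} proves the optimality of the \emph{sharp configurations}, that is, of spherical $(2m-1)$-designs with $m$ inner products. It also applies to the $600$-cell; a list is given in \cite{CK}. Semidefinite programming has settled finitely many further cases, see Bachoc and Vallentin \cite{BV} and Cohn, de Laat, and Leijenhorst \cite{CLL}. Among the known sharp configurations with $n\geq 3$ and $M>2n$, there is one infinite family. It consists of the isotropic subspace codes of Cameron, Goethals, and Seidel \cite{CGS} and contributes one cardinality in each dimension where it occurs.

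It is natural to ask when an optimal code stays optimal after points are deleted. This happens for the cross-polytope, by Rankin's theorem, and for the icosahedron with one vertex removed \cite{Dan}. Robinson \cite{Rob} raised the question of when it happens on $S^2$. In Hamming space, Cohn and Zhao \cite{CZ} proved that one word can be deleted from any code whose universal optimality follows from linear programming. Their argument uses strengthened Delsarte inequalities specific to that setting. On the sphere, Levenshtein's bound varies continuously with the angle, and it leaves room for a better code as soon as one point is missing.

Two other results are close to ours. B\"or\"oczky and Glazyrin \cite{BG} proved stability of sharp configurations when the cardinality is kept and the angle is relaxed. Djaljapayan, Liao, and Yu \cite{DLY} proved completion theorems for large systems of equiangular lines, where the inner products are prescribed in advance. In Problem \ref{P} with points missing, neither the full cardinality nor the inner products are available.

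In this paper, we show that the isotropic subspace codes stay optimal after the deletion of a number of points that tends to infinity with the dimension. To our knowledge, this gives the first arbitrarily long intervals of cardinalities $M>2n$ on which $\tau(n,M)$ is known exactly in dimensions $n\geq3$.

The proof starts from the cubic polynomial of the linear programming bound \cite{DGS,Lev}, which shows that a competing code is nearly a $3$-design. Potentials of degree at most three are then nearly constant, and this lets us find many subsets of exactly $q+1$ points whose sums are nearly zero. They play the role of the lines of a generalized quadrangle. In this step we project the neighbors of a point, as in \cite{CGS}, and apply the Perron--Frobenius theorem; see Balla \cite{Bal} for related spectral arguments in this range of angles. Finally, an exact identity for these subsets, in the spirit of the equilibrium stresses of rigidity theory, forces their sums to vanish.

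\section{Main results}

Throughout the paper, $q\geq 2$ is an integer and
$$
n:=q(q^2-q+1),\qquad N:=(q+1)(q^3+1).
$$

If $q$ is a prime power, there is a generalized quadrangle of order $(q,q^2)$, see \cite{PT}. Its collinearity graph has $N$ vertices and degree $q(q^2+1)$. The other eigenvalues of its adjacency matrix $A_0$ are $q-1$ and $-(q^2+1)$, the latter with multiplicity $n$. Let $J$ be the all-ones matrix. Then
$$
q^{-2}\bigl(J+(q+1)((q-1)I-A_0)\bigr)
$$
is the Gram matrix of an $N$-point configuration $\mathcal C_q\subset S^{n-1}$, the \emph{isotropic subspace code}. Collinear points have inner product $-1/q$, and all other pairs have inner product $1/q^2$. Levenshtein's bound gives (see \cite{Lev,CK})
\begin{equation}\label{known}
\tau(n,N)=1/q^2<\tau(n,N+1).
\end{equation}

Our first result does not assume that $q$ is a prime power.

\begin{theorem}\label{structure}
There are absolute constants $c,C>0$ with the following property. Let $1\leq k\leq cq$, and let $X\subset S^{n-1}$ consist of $N-k$ points with $x\cdot y\leq 1/q^2$ for all distinct $x,y\in X$. Then there is a subset $Y\subset X$ with $|X\setminus Y|\leq Ckq^2$ such that
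$$
\{x\cdot y:\ x,y\in Y,\ x\neq y\}=\{-1/q,\ 1/q^2\}.
$$
In particular, the inner product $1/q^2$ occurs in $X$.
\end{theorem}

It leads to the following solution of Problem \ref{P}.

\begin{theorem}\label{tammes}
Let $q$ be a prime power and let $c$ be as in Theorem \ref{structure}. Then
$$
\tau(n,M)=1/q^2\qquad\text{for all }\ N-cq\leq M\leq N,
$$
and every $M$-point subset of $\mathcal C_q$ is an optimal spherical code. On the other hand, $\tau(n,q^4+2)\leq 1/(q^2+1)$.
\end{theorem}

Since $n<q^3$, we obtain an immediate consequence.

\begin{corollary}
In infinitely many dimensions $n$, the function $M\mapsto\tau(n,M)$ takes the same positive value on at least $cn^{1/3}$ consecutive integers.
\end{corollary}

\begin{remark}
The constant $c$ is effective but small, so the results are new only for large $q$. By \eqref{known} and Theorem \ref{tammes}, the number of cardinalities with $\tau(n,M)=1/q^2$ lies between $cq$ and $q^3+q-1$. We do not determine its order of growth. We also do not prove that the whole of $X$ in Theorem \ref{structure} extends to an $N$-point code.
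\end{remark}

\section{Auxiliary results}

Fix a sufficiently small absolute constant $\delta>0$ and set
$$
\eta:=\delta^4,\qquad \theta:=\delta^{1/3},\qquad c:=\delta^{16}.
$$
Let $X$ and $k$ be as in Theorem \ref{structure}, and put $M:=N-k$, $r:=q-1$, and $\varepsilon:=k/q$. Then
$$
1/q\leq\varepsilon\leq\eta^4 .
$$
The constants implied by $O(\cdot)$ and $\ll$ are absolute and do not depend on $\delta$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Sums with no stated range run over $X$.

Define symmetric matrices indexed by $X$ by
$$
B_{xy}:=\frac{1-q^2\,x\cdot y}{q+1},\qquad A:=B+rI .
$$
The matrix $A$ has zero diagonal, and the hypothesis on $X$ says that its entries are non-negative. The inner products $1/q^2$ and $-1/q$ correspond to $A_{xy}=0$ and $A_{xy}=1$, respectively.

Call $x$ and $y$ \emph{neighbors} if $A_{xy}>1/2$, and let $\Gamma(x)$ be the set of neighbors of $x$. Let $\widehat A$ be the adjacency matrix of this graph, and put $E:=A-\widehat A$. Denote
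$$
\varphi(u):=u(1-u)^2,\qquad w_x:=\sum_z\varphi(A_{xz}),\qquad W:=\sum_x w_x .
$$
We have
\begin{equation}\label{phi}
u\leq 4\varphi(u)\quad(0\leq u\leq 1/2),\qquad (1-u)^2\leq 2\varphi(u)\quad(u>1/2).
\end{equation}
Hence
\begin{equation}\label{E}
\sum_{z\notin\Gamma(x)}|E_{xz}|\leq 4w_x,\qquad \sum_{z\in\Gamma(x)}E_{xz}^2\leq 2w_x .
\end{equation}

For $S\subset X$, let $A_S$ be the corresponding principal submatrix of $A$, and let
$$
v_S:=\sum_{x\in S}x,\qquad w(S):=\sum_{x\in S}w_x .
$$
The first three moments of $X$ are described by
$$
\sigma:=\sum_z z,\qquad \Sigma:=\sum_z zz^{\top},\qquad T:=\sum_z z^{\otimes3}.
$$
We also put $\Lambda:=\Sigma-(N/n)I$ and $T_x:=\sum_z(x\cdot z)zz^{\top}$. Note that $N/n=(q+1)^2/q$.

\begin{lemma}\label{moments}
We have
$$
W\leq\varepsilon q^4,\qquad |\sigma|^2\ll\varepsilon q^3,\qquad \|\Lambda\|_F^2\ll\varepsilon q^2,\qquad \|T\|_F^2\ll\varepsilon q .
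$$
Consequently,
\begin{equation}\label{frame}
\sum_z(u\cdot z)^2=(1+O(\eta^2))\,q|u|^2,\qquad u\in\RR^n .
\end{equation}
\end{lemma}

\begin{proof}
Consider the polynomial
$$
f(t):=(q^2t-1)(1+qt)^2=q^4t^3+(2q^3-q^2)t^2+(q^2-2q)t-1 .
$$
It satisfies $f(1)=(q-1)(q+1)^3$ and $(2q^3-q^2)/n-1=f(1)/N$. For $x\neq y$, we have $f(x\cdot y)=-(q+1)^3q^{-2}\varphi(A_{xy})$.

Put $\Lambda_0:=\Sigma-(M/n)I$. The sums of $x\cdot y$, $(x\cdot y)^2$, and $(x\cdot y)^3$ over $X\times X$ equal $|\sigma|^2$, $M^2/n+\|\Lambda_0\|_F^2$, and $\|T\|_F^2$. Summing $f(x\cdot y)$ over $X\times X$ therefore gives
$$
\frac{(q+1)^3}{q^2}W+q^4\|T\|_F^2+(2q^3-q^2)\|\Lambda_0\|_F^2+(q^2-2q)|\sigma|^2=\frac{Mk}{N}f(1).
$$
All terms on the left are non-negative, and $\|\Lambda\|_F^2=\|\Lambda_0\|_F^2+k^2/n$. The four estimates follow. They imply $\|\Sigma-qI\|\ll\eta^2q$, which is \eqref{frame}.
\end{proof}

We next evaluate some potentials of low degree.

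\begin{lemma}\label{ident}
For all distinct $x,y\in X$,
\begin{align}
&\sum_zA_{xz}=q^3+O(q^{5/2}),\label{row}\\
&(A^2)_{xy}\leq q^2+O\bigl(q^{3/2}+q^2|\Lambda x|\bigr),\label{two}\\
&x+y+\sum_zA_{xz}A_{yz}\,z=p_{xy}-r(1-A_{xy})(x+y),\label{three}\\
&q^2|T_xx|\ll q^{1/2}+q|\Lambda x|+\Bigl|\sum_z(A_{xz}^2-A_{xz})z\Bigr|,\label{diag}
\end{align}
where
$$
p_{xy}:=(q+1)^{-2}\bigl(\sigma-q^2\Lambda(x+y)+q^4T_xy\bigr).
$$
\end{lemma}

\begin{proof}
Expanding the definition of $B$ gives the following identities, which also hold for $x=y$:
\begin{align*}
\sum_zB_{xz}&=\frac{M-q^2\sigma\cdot x}{q+1},\\
(B^2)_{xy}&=\frac{M-q^2\sigma\cdot(x+y)+q^4\,x\cdot\Lambda y}{(q+1)^2}+q^3\,x\cdot y,\\
\sum_zB_{xz}\,z&=-q(q+1)x+\frac{\sigma-q^2\Lambda x}{q+1},\\
\sum_zB_{xz}B_{yz}\,z&=-q(x+y)+p_{xy}.
\end{align*}
Recall that $|\sigma|\ll q^{3/2}$. The first identity gives \eqref{row}. For $x\neq y$, we have $(A^2)_{xy}=(B^2)_{xy}+2rA_{xy}$ and $q^3x\cdot y=q-q(q+1)A_{xy}$. The total coefficient of $A_{xy}$ is negative, so the second identity gives \eqref{two}.

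Separating the terms $z=x$ and $z=y$ in the fourth identity gives \eqref{three}. Finally, subtract the third identity from the fourth one with $y=x$. The term $z=x$ on the left equals $q(q-1)x$ and cancels the main term on the right. This gives \eqref{diag}.
\end{proof}

\begin{lemma}\label{subsets}
Let $S\subset X$ and $m:=|S|$. Then:
\begin{enumerate}
\item[(i)] $\|A_S\|\leq r+m/(q+1)$.
\item[(ii)] The Gram matrix of $S$ has norm at most $2(1+m/q^2)$. Equivalently, $\sum_{z\in S}(u\cdot z)^2\leq2(1+m/q^2)|u|^2$ for all $u\in\RR^n$.
\item[(iii)] If $m\leq q$, then $|v_S|^2\geq m\bigl(1-m/q-O(\eta^2)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of $S$ is $q^{-2}(J+(q+1)(rI-A_S))$. It is positive semidefinite, so the largest eigenvalue of $A_S$ is at most $r+m/(q+1)$. Since $A_S$ has non-negative entries, this eigenvalue equals $\|A_S\|$. This proves (i), and (ii) follows from the triangle inequality.

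Let $m\leq q$, and let $\one_S$ be the indicator vector of $S$. For $x\neq y$, we have $(B^2)_{xy}\geq-2rA_{xy}$. Also, $(B^2)_{xx}=(1+O(\eta^2))q^3$ by the proof of Lemma \ref{ident}. Using (i), we get
$$
|B\one_S|^2\geq(1-O(\eta^2))\,mq^3 .
$$
On the other hand, \eqref{frame} and $|\sigma|\ll q^{3/2}$ give
$$
|B\one_S|^2=\frac{Mm^2-2mq^2\sigma\cdot v_S+q^4v_S\cdot\Sigma v_S}{(q+1)^2}\leq(1+O(\eta^2))\bigl(q^2m^2+q^3|v_S|^2\bigr).
$$
Comparing the two bounds proves (iii).
\end{proof}

\begin{definition}
A set $\ell\subset X$ is \emph{balanced} if $0.9q\leq|\ell|\leq1.1q$ and $|v_\ell|\leq\delta$. A \emph{line} is a balanced set with $w(\ell)\leq\delta q$.
\end{definition}

\begin{lemma}\label{meet}
Two distinct balanced sets have at most one common point.
\end{lemma}

\begin{proof}
Let $\ell\neq\ell'$ be balanced. Put $S:=\ell\cap\ell'$, and let $m,m_1,m_2$ be the cardinalities of $S$, $\ell\setminus S$, and $\ell'\setminus S$. We may assume that $m_1\geq1$. The last two sets are disjoint, so
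$$
(v_\ell-v_S)\cdot(v_{\ell'}-v_S)\leq m_1m_2/q^2 .
$$
Hence $|v_S|\leq\sqrt{m_1m_2}/q+3\delta$.

If $2\leq m\leq0.6q$, this gives $|v_S|\leq1.1+3\delta$, whereas Lemma \ref{subsets}(iii) gives $|v_S|^2\geq1.9$. If $m>0.6q$, then $m_1,m_2\leq q/2$, and so $|v_{\ell\setminus S}|\leq0.5+4\delta$. In this case Lemma \ref{subsets}(iii) gives $|v_{\ell\setminus S}|^2\geq0.9$. Both cases are impossible.
\end{proof}

The next lemma turns approximate information into an exact count.

\begin{lemma}\label{line}
Every line $\ell$ has exactly $q+1$ points, and $|v_\ell|\ll\sqrt\delta/q$. Consequently, for all $z\in X$,
\begin{equation}\label{psi}
\sum_{x\in\ell}B_{xz}=1+\psi_\ell(z),\qquad\text{where }\ \psi_\ell(z):=-\frac{q^2}{q+1}\,v_\ell\cdot z,\quad|\psi_\ell(z)|\leq\theta .
\end{equation}
\end{lemma}

\begin{proof}
Write $v:=v_\ell$ and $j:=|\ell|-q-1$. For $z\notin\ell$,
$$
\sum_{x\in\ell}A_{xz}=1+\psi(z),\qquad\psi(z):=\frac{j-q^2v\cdot z}{q+1}.
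$$
Let $R:=\{z\in X\setminus\ell:|v\cdot z|\leq1/(10q)\}$. By \eqref{frame}, we have $|X\setminus R|\ll\delta^2q^3$.

Fix $z\in R$ and put $\varphi_z:=\sum_{x\in\ell}\varphi(A_{xz})$. Since $|\psi(z)|\leq1/4$, the number $m$ of neighbors of $z$ in $\ell$ is at most two. By \eqref{phi},
$$
|1+\psi(z)-m|\leq4\varphi_z+2\sqrt{\varphi_z}.
$$
If $\varphi_z\leq1/100$, this forces $m=1$, and then $\psi(z)^2\ll\varphi_z$. If $\varphi_z>1/100$, the same estimate is trivial. Summing over $R$, we obtain
\begin{equation}\label{upper}
\sum_{z\in R}(j-q^2v\cdot z)^2\ll q^2w(\ell)\leq\delta q^3 .
\end{equation}

Lemma \ref{subsets}(ii) gives $\sum_{z\notin R}(v\cdot z)^2\ll\delta^2q|v|^2$. Together with \eqref{frame} and the Cauchy--Schwarz inequality, this yields
$$
\sum_{z\in R}(v\cdot z)^2\geq\frac q2|v|^2,\qquad\Bigl|\sum_{z\in R}v\cdot z\Bigr|\leq|\sigma||v|+\sum_{z\notin R}|v\cdot z|\ll q^2|v| .
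$$
Since $|R|\geq q^4/2$, the left-hand side of \eqref{upper} is at least
$$
\tfrac12j^2q^4+\tfrac12q^5|v|^2-O(|j|q^4|v|)\geq\tfrac14\bigl(j^2q^4+q^5|v|^2\bigr).
$$
As $j$ is an integer, we conclude that $j=0$ and $|v|^2\ll\delta/q^2$.
\end{proof}

It remains to show that there are many lines. Put $w_z':=\min\{w_z,q\}$.

\begin{definition}
A point $x\in X$ is \emph{typical} if
$$
w_x\leq\eta q,\qquad|\Lambda x|^2\leq\eta,\qquad\|T_x\|_F^2\leq\eta/q,\qquad\sum_zA_{xz}w_z'\leq\eta q^3 .
$$
\end{definition}

\begin{lemma}\label{typical}
The number of points that are not typical is $O(\varepsilon q^3/\eta^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{moments},
$$
\sum_xw_x\leq\varepsilon q^4,\qquad\sum_x|\Lambda x|^2\ll\varepsilon q^3,\qquad\sum_x\|T_x\|_F^2\ll\varepsilon q^2 .
$$
So each of the first three conditions fails at $O(\varepsilon q^3/\eta)$ points.

For the fourth condition, let $u:=\sum_zw_z'z$. By \eqref{frame}, we have $|u|^2\ll q\sum_z(w_z')^2\leq\varepsilon q^6$. Moreover,
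$$
\sum_zA_{xz}w_z'=rw_x'+\frac{\sum_zw_z'-q^2x\cdot u}{q+1}\leq\frac{\eta q^3}{2}+q|x\cdot u| .
$$
Thus the condition can fail only if $|x\cdot u|>\eta q^2/2$. By \eqref{frame}, this happens at $O(\varepsilon q^3/\eta^2)$ points.
\end{proof}

\begin{lemma}\label{local}
If $x$ is typical, then $|\Gamma(x)|=(1+O(\delta))q^3$, $\|A_{\Gamma(x)}\|\ll q$, and
\begin{equation}\label{locframe}
\sum_{y\in\Gamma(x)}(u\cdot y)^2\ll|u|^2+q(u\cdot x)^2,\qquad u\in\RR^n .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{row} and \eqref{E}. Let $h:=(x\cdot y)_{y\in\Gamma(x)}$. Since $x\cdot y=-1/q-(q+1)E_{xy}/q^2$ for $y\in\Gamma(x)$, we have $h=-\one/q+\xi$ with $|\xi|\ll q^{-1/2}$. Therefore, $\|hh^\top-J/q^2\|\ll1$.

The Gram matrix of the projections of $\Gamma(x)$ onto $x^\perp$ is
$$
\frac{q+1}{q^2}\bigl(rI-A_{\Gamma(x)}\bigr)+\bigl(J/q^2-hh^\top\bigr).
$$
It is positive semidefinite, so the largest eigenvalue of $A_{\Gamma(x)}$, and hence its norm, is $O(q)$. It follows that this Gram matrix has norm $O(1)$. This proves \eqref{locframe} for $u\perp x$. The general case follows because $|h|^2\ll q$.
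\end{proof}

\begin{lemma}\label{many}
Every typical point $x$ lies on at least $0.99q^2$ lines contained in $\{x\}\cup\Gamma(x)$.
\end{lemma}

\begin{proof}
Write $\Gamma:=\Gamma(x)$ and $\Gamma':=\{y\in\Gamma:w_y\leq q\}$. Since $x$ is typical,
\begin{equation}\label{wsum}
\sum_{y\in\Gamma}w_y'\leq2\eta q^3 .
\end{equation}
In particular, $|\Gamma\setminus\Gamma'|\leq2\eta q^2$. For $y\in\Gamma'$, put
$$
\ell_y:=\{x,y\}\cup(\Gamma\cap\Gamma(y)).
$$
By \eqref{three},
\begin{equation}\label{vl}
v_{\ell_y}=p_{xy}+rE_{xy}(x+y)-\sum_zE_{xz}A_{yz}\,z-\sum_{z\in\Gamma}E_{yz}\,z .
\end{equation}
We show that for each of the four terms on the right, the norms add up over $y\in\Gamma'$ to $O(\delta^2q^3)$. Recall that $\sqrt\eta=\delta^2$.

\emph{First term.} If $A_{xz}\notin(1/2,2)$, then $|A_{xz}^2-A_{xz}|\leq2\varphi(A_{xz})$. Otherwise, $(A_{xz}^2-A_{xz})^2\leq2\varphi(A_{xz})$. We apply the triangle inequality to the first group of points $z$ and \eqref{frame} to the second, and obtain
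$$
\Bigl|\sum_z(A_{xz}^2-A_{xz})z\Bigr|\ll w_x+\sqrt{qw_x}\ll\delta^2q .
$$
Hence $|T_xx|\ll\delta^2/q$ by \eqref{diag}. Applying \eqref{locframe} to the rows of $T_x$ gives
$$
\sum_{y\in\Gamma}|T_xy|^2\ll\|T_x\|_F^2+q|T_xx|^2\ll\eta/q .
$$
We also have $|\sigma|/q^2\ll\delta^2$, $|\Lambda x|\leq\delta^2$, and $\sum_y|\Lambda y|^2\ll\varepsilon q^3$. The Cauchy--Schwarz inequality now yields $\sum_{y\in\Gamma'}|p_{xy}|\ll\delta^2q^3$.

\emph{Second term.} By \eqref{E}, we have $r\sum_{y\in\Gamma}|E_{xy}|\ll q\sqrt{q^3w_x}\leq\delta^2q^3$.

\emph{Third term.} For $z\neq x$, inequality \eqref{two} gives $\sum_{y\in\Gamma}A_{yz}\leq2(A^2)_{xz}\ll q^2$. So the points $z\notin\Gamma$ contribute $O(q^2w_x)=O(\eta q^3)$. By Lemma \ref{local}, the points $z\in\Gamma$ contribute at most
$$
\|A_\Gamma\|\sqrt{|\Gamma|}\sqrt{2w_x}\ll\delta^2q^3 .
$$

\emph{Fourth term.} We have $|\Gamma\cap\Gamma(y)|\leq4(A^2)_{xy}\ll q^2$. Use Lemma \ref{subsets}(ii) on this set and the triangle inequality on the rest of $\Gamma$. By \eqref{E}, the norm of the fourth term is $O(\sqrt{w_y}+w_y)$. By \eqref{wsum}, the sum over $y\in\Gamma'$ is $O(\delta^2q^3)$.

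It follows that $|v_{\ell_y}|\leq\delta$ for all but $O(\delta q^3)$ points $y\in\Gamma$. For such $y$, the relation
$$
x\cdot v_{\ell_y}=1-\frac{|\ell_y|-1}{q}-\frac{q+1}{q^2}\sum_{z\in\ell_y}E_{xz}
=1-\frac{|\ell_y|-1}{q}+O\Bigl(\delta^2\sqrt{|\ell_y|/q}\Bigr)
$$
shows that $|\ell_y|=(1+O(\delta))q$. Thus $\ell_y$ is balanced.

These balanced sets cover all but $O(\delta q^3)$ points of $\Gamma$, so at least $(1-O(\delta))q^2$ of them are distinct. By Lemma \ref{meet}, distinct ones meet only in $x$. If such a set $\ell$ is not a line, then $\sum_{z\in\ell\setminus\{x\}}w_z'>\delta q/2$. By \eqref{wsum}, this happens for at most $4\delta^3q^2$ of them.
\end{proof}

\section{Proof of Theorem \ref{structure}}

We select a subset $Y$ that is rich in lines. We then compare the following two quantities: the total squared norm of the sums of its lines, and the total amount by which its non-neighbors fall short of the inner product $1/q^2$.

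\medskip
\noindent\emph{Step 1. The set $Y$.}
Start with the set $U_0$ of points that are not typical. Enlarge it one point at a time, adding any point that has at least $0.09q^2$ neighbors in the current set.

Suppose that $U_0\neq\emptyset$ and that the process reaches a set $S$ with $|S|=2|U_0|$. The entries of $A_S$ then add up to at least $0.09q^2|U_0|$. But $|S|\ll\eta^2q^3$ by Lemma \ref{typical}, so Lemma \ref{subsets}(i) bounds this sum by $O(\eta^2q^2|U_0|)$. This is a contradiction. Hence the process stops at a set $U$ with
\begin{equation}\label{U}
|U|\leq2|U_0|\ll kq^2/\eta^2\leq\eta^2q^3 .
\end{equation}

Let $Y:=X\setminus U$, and let $\LL$ be the family of all lines contained in $Y$. For $x\in Y$, let $\LL_x$ consist of the members of $\LL$ through $x$, and put $n_x:=|\LL_x|$. Every $x\in Y$ is typical and has fewer than $0.09q^2$ neighbors in $U$. By Lemmas \ref{meet} and \ref{many}, at least $0.9q^2$ members of $\LL_x$ lie in $\{x\}\cup\Gamma(x)$. We call them the \emph{proper lines at $x$}.

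By \eqref{psi}, each $\ell\in\LL_x$ satisfies $\sum_{y\in\ell}A_{xy}\geq q-\theta$. Together with \eqref{row}, this gives
$$
0.9q^2\leq n_x\leq2q^2 .
$$
The two quantities to be compared are
$$
\VV:=\sum_{\ell\in\LL}|v_\ell|^2,\qquad\gamma:=\sum_{\substack{y,z\in Y\\ z\notin\Gamma(y)}}A_{yz}.
$$

\medskip
\noindent\emph{Step 2. Common neighbors.}
Let $y,z\in Y$ be distinct non-neighbors. We claim that there are at least $q^2/2$ points $x\in Y$ such that $y$ and $z$ lie on distinct members of $\LL_x$.

A proper line $\ell$ at $y$ does not contain $z$. By \eqref{psi},
$$
\sum_{x\in\ell\setminus\{y\}}A_{xz}\geq1/2-\theta\geq0.4 .
$$
If $\ell$ contains no neighbor of $z$, then $\ell\setminus\{y\}$ contributes at least $0.1$ to $w_z$, by \eqref{phi}. This happens for at most $q$ lines. So at least $0.89q^2$ points of $\Gamma(y)\cap\Gamma(z)$ lie on proper lines at $y$. The same holds with $y$ and $z$ interchanged.

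All but $O(q)$ points $x\in\Gamma(y)\cap\Gamma(z)$ satisfy $A_{xy},A_{xz}\geq0.9$, because $w_y,w_z\leq\eta q$. Hence \eqref{two} gives $|\Gamma(y)\cap\Gamma(z)|\leq1.25q^2$. The two sets of at least $0.89q^2$ points therefore share at least $q^2/2$ points, which proves the claim.

\medskip
\noindent\emph{Step 3. An exact identity.}
Let $x\in Y$, and let $\ell,\ell'\in\LL_x$ be distinct. The sets $\ell\setminus\{x\}$ and $\ell'\setminus\{x\}$ are disjoint and have exactly $q$ points each. Expanding $(v_\ell-x)\cdot(v_{\ell'}-x)$ gives
\begin{equation}\label{pair}
x\cdot v_\ell+x\cdot v_{\ell'}=v_\ell\cdot v_{\ell'}+\frac{q+1}{q^2}\sum_{y\in\ell\setminus\{x\}}\ \sum_{z\in\ell'\setminus\{x\}}A_{yz}.
\end{equation}
Put $V_x:=\sum_{\ell\in\LL_x}v_\ell$. Let $\Delta_x\geq0$ be the total of the double sums in \eqref{pair} over all ordered pairs of distinct members of $\LL_x$. Summing \eqref{pair} over these pairs, we obtain
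\begin{equation}\label{stress}
x\cdot V_x=\frac{|V_x|^2+(q+1)q^{-2}\Delta_x}{2(n_x-1)}-\frac{1}{2(n_x-1)}\sum_{\ell\in\LL_x}|v_\ell|^2 .
\end{equation}

Now sum \eqref{stress} over $x\in Y$. The left-hand sides add up to exactly $\VV$. The subtracted terms add up to $O(\VV/q)$. So the non-negative first terms on the right add up to at most $2\VV$. This gives
\begin{equation}\label{V}
\sum_{x\in Y}|V_x|^2\ll q^2\VV,\qquad\sum_{x\in Y}|x\cdot V_x|\ll\VV,\qquad\sum_{x\in Y}\Delta_x\ll q^3\VV .
\end{equation}
By Step 2, we have $\sum_{x\in Y}\Delta_x\geq q^2\gamma/2$. Hence
\begin{equation}\label{gamma}
\gamma\ll q\VV .
\end{equation}

\medskip
\noindent\emph{Step 4. The reverse inequality.}
Let
$$
\mathcal P:=\{(x,z)\in Y\times Y:A_{xz}\geq1-\theta\}.
$$
For $(x,z)\in\mathcal P$, let $\LL_{xz}$ consist of the members of $\LL_x$ that do not contain $z$. At most one member of $\LL_x$ contains $z$. Let $v_{xz}$ be the sum of the points of that line, or zero if there is no such line.

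For $\ell\in\LL_{xz}$, relation \eqref{psi} gives
$$
g_\ell(x,z):=\sum_{y\in\ell\setminus\{x\}}A_{yz}=\psi_\ell(z)+1-A_{xz}\in[0,2\theta].
$$
The difference $g_\ell(x,z)-\psi_\ell(z)$ does not depend on $\ell$. So, as $\ell$ runs over $\LL_{xz}$, the numbers $\psi_\ell(z)$ and $g_\ell(x,z)$ have the same variance. Since $|\LL_{xz}|\geq q^2/2$,
\begin{align}
\sum_{\ell\in\LL_{xz}}\psi_\ell(z)^2&\leq\sum_{\ell\in\LL_{xz}}g_\ell(x,z)^2+\frac1{|\LL_{xz}|}\Bigl(\sum_{\ell\in\LL_{xz}}\psi_\ell(z)\Bigr)^2\notag\\
&\leq2\theta\sum_{\ell\in\LL_{xz}}g_\ell(x,z)+4(V_x\cdot z)^2+4|v_{xz}|^2 .\label{var}
\end{align}
We sum \eqref{var} over $\mathcal P$ and estimate the resulting sums in turn.

For the left-hand side, fix $\ell\in\LL$. Suppose that $z\in Y\setminus\ell$ and $A_{xz}<1-\theta$ for all $x\in\ell$. Then \eqref{psi} gives $\sum_{x\in\ell}\varphi(A_{xz})\geq\theta^2/2$. There are at most $2w(\ell)/\theta^2\leq q$ such points $z$. Thus $\psi_\ell(z)^2$ appears in the sum for all $z\in X$ outside a set of at most $|U|+2q+1\ll\eta^2q^3$ points. By \eqref{frame} and Lemma \ref{subsets}(ii), the left-hand sides of \eqref{var} add up to at least $q^3\VV/4$.

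Every entry $A_{yz}$ occurring in some $g_\ell(x,z)$ is at most $2\theta$, so it is a term of $\gamma$. Given $y$ and $z$, there are at most $2q^2$ choices of $\ell$. Given also $\ell$, there is at most one choice of $x$, by \eqref{psi}. Hence the first terms on the right add up to at most $4\theta q^2\gamma$.

Next, $(x,z)\in\mathcal P$ implies $z\in\Gamma(x)$. Also, $|x\cdot V_x|\ll q$ by Lemma \ref{line}. Using \eqref{locframe} and \eqref{V}, we get
$$
\sum_{(x,z)\in\mathcal P}(V_x\cdot z)^2\ll\sum_{x\in Y}\bigl(|V_x|^2+q(x\cdot V_x)^2\bigr)\ll q^2\VV .
$$
Finally, $\sum_{\mathcal P}|v_{xz}|^2\leq q(q+1)\VV$.

Combining these estimates with \eqref{gamma}, we arrive at
$$
q^3\VV\ll\theta q^2\gamma+q^2\VV\ll(\theta+1/q)\,q^3\VV .
$$
Since $\delta$ is sufficiently small, this forces $\VV=0$. Then $\gamma=0$ by \eqref{gamma}.

\medskip
\noindent\emph{Step 5. Conclusion.}
As $\gamma=0$, any two distinct non-neighbors in $Y$ have inner product exactly $1/q^2$. Let $y,z\in Y$ be neighbors, and choose $\ell\in\LL_y$ with $z\notin\ell$. Since $v_\ell=0$, relation \eqref{psi} gives $\sum_{x\in\ell}A_{xz}=1$. Each term of this sum is either zero or greater than $1/2$. Hence $A_{yz}=1$, that is, $y\cdot z=-1/q$.

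Both values occur. Indeed, $|Y|\geq q^4/2$, while each point of $Y$ has at least one and at most $2q^3$ neighbors in $Y$. The bound on $|X\setminus Y|$ is \eqref{U}. \qed

\section{Proof of Theorem \ref{tammes}}

The case $M=N$ is \eqref{known}. Let $N-cq\leq M<N$. Every $M$-point subset of $\mathcal C_q$ has inner products at most $1/q^2$, so $\tau(n,M)\leq1/q^2$. By Theorem \ref{structure}, no $M$-point configuration has all its inner products strictly below $1/q^2$. Hence $\tau(n,M)=1/q^2$, and all these subsets are optimal.

For the last assertion, fix $p\in\mathcal C_q$. Exactly $N-1-q(q^2+1)=q^4$ points of $\mathcal C_q$ have inner product $1/q^2$ with $p$. Project them onto $p^\perp$ and normalize. The resulting unit vectors have pairwise inner products at most
$$
\frac{q^{-2}-q^{-4}}{1-q^{-4}}=\frac1{q^2+1}.
$$
Adding $p$ and $-p$ gives $q^4+2$ points with the same bound. \qed

\end{document}
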